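\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\asmp}[1]{{$(\mathfrak{#1})$}}

\begin{document}

\title{Global BV Solutions to the Full Euler System with Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies one-dimensional adiabatic flow through a porous medium. Friction does not damp the entropy wave, so the Kawashima condition fails. It is proved that every small BV perturbation of a constant rest state generates a global entropy solution, whose total variation is bounded uniformly in time and in the friction coefficient. No integrability is required of the data, and the two end states may differ. The velocity decays in BV at the optimal rate $t^{-1/2}$, the entropy changes only at third order, and Darcy's law holds in both the high-friction limit and the large-time limit. The results are proved for a class of Lagrangian systems that also contains planar magnetohydrodynamics.
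\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider the Cauchy problem, in the Lagrangian coordinate $x\in\R$, for the balance laws
\begin{equation}\label{sys}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=-\alpha u,\\
\big(e+\frac12|u|^2\big)_t+(p\cdot u)_x=-\alpha|u|^2,\\
(v,u,S)|_{t=0}=(v_0,u_0,S_0).
\end{cases}
\end{equation}
Here $v,u\in\R^m$, the scalar $S$ is the entropy, and $\alpha>0$ is the friction coefficient. The internal energy $e=e(v,S)$ is a given smooth function, $p=-\nabla_ve$, and $\theta=e_S$ is the temperature. The principal case is $m=1$. Then $v$, $u$, $p$ are the specific volume, velocity and pressure of a gas, and \eqref{sys} is the full Euler system with damping.

The characteristic speeds of \eqref{sys} are $0$ and the square roots, of both signs, of the eigenvalues of $\nabla_v^2e$. The families with nonzero speed will be called \emph{acoustic}. We fix a rest state $(v_*,0,S_*)$ and make the usual assumptions:
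\begin{itemize}
\item[\asmp{A1}] $\theta(v_*,S_*)>0$, and $\nabla^2_ve(v_*,S_*)$ has eigenvalues $c_1^2,\dots,c_m^2$ with $0<c_1<\dots<c_m$.
\item[\asmp{A2}] Near the rest state, each acoustic family is genuinely nonlinear or linearly degenerate.
\end{itemize}
By \asmp{A1}, the relation $p=p(v,S)$ can be solved for $v=V(p,S)$ near $(p_*,S_*)$, where $p_*=p(v_*,S_*)$. We therefore use $U=(p,u,S)$ as the unknown, and write $p_0=p(v_0,S_0)$.

For small smooth data and $m=1$, the problem is well understood. Hsiao and Serre \cite{HS} obtained global solutions. The diffusive large-time behavior, found by Hsiao and Liu \cite{HL} for isentropic flow, was established in \cite{MP,NN,Pan}. For smooth solutions in several dimensions see \cite{WTH,QW,DY}. Friction does not prevent steep data from forming shocks, however, and one would like a global theory in the class BV, as given for $\alpha=0$ by Glimm \cite{Glimm}.

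For balance laws, Dafermos and Hsiao \cite{DH} constructed BV solutions locally in time, and globally when the source is strictly diagonally dominant. Friction does not have this property. For the isentropic $2\times2$ system, Dafermos \cite{D95} overcame the difficulty by a change of variables that redistributes the damping between the equations, and Dafermos and Pan \cite{DP} treated distinct end states. The method was extended to general systems in \cite{D06,D13,D16}. These works rely on the Kawashima condition \cite{SK}, together with decay or periodicity of the perturbation. The condition is the following:
\begin{itemize}
\item[\asmp{K}] At equilibrium, no right characteristic vector is annihilated by the Jacobian of the source.
\end{itemize}
System \eqref{sys} violates \asmp{K}. Indeed, $(p_*,0,S_0(x))$ is a stationary solution for every $S_0$, so no redistribution can damp all families. To our knowledge, the global existence of small BV solutions of the full Euler system with damping has remained open, even for compactly supported perturbations. In this paper it is proved for all small BV perturbations.

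Functions of bounded variation are taken right continuous, and
\[
\norm f:=\sup_\R|f|+\TV f .
\]
This norm is invariant under dilations and satisfies $\norm{fg}\le\norm f\norm g$. We write $\jb t=1+t$, and $[f]=f_r-f_l$ for a jump from left to right. The notation $f\ls g$ means $f\le Cg$, where $C$ depends only on the function $e$ and the rest state.

\section{Main results}\label{s2}

An \emph{entropy solution} is a bounded function $U\in C([0,\infty);\Lloc)$ that takes the initial data and satisfies \eqref{sys} and $S_t\ge0$ in the sense of distributions. The first result gives global existence.

\begin{thm}\label{t1}
Assume \asmp{A1}--\asmp{A2}. There are constants $\delta_0,C>0$, independent of $\alpha$, with the following property. If
\begin{equation}\label{small}
\eps+\norm{S_0-S_*}\le\delta_0,\qquad\text{where}\quad\eps:=\norm{p_0-p_*}+\norm{u_0},
\end{equation}
then \eqref{sys} has a global entropy solution such that, for all $t\ge0$,
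\begin{equation}\label{e1}
\norm{p(t)-p_*}\le C\eps,\qquad\norm{u(t)}\le C\eps(1+\alpha t)^{-1/2}.
\end{equation}
Moreover, there is a function $S_\infty(x)$ such that, for all $t\ge0$,
\begin{equation}\label{e2}
\norm{S(t)-S_\infty}+\alpha\norm{S(t)-S_\infty}_{L^1}\le C\eps^3(1+\alpha t)^{-1/2}.
\end{equation}
\end{thm}

\begin{remark}
The only hypothesis on the data is the smallness required in Glimm's theorem. The choice $e=e_0(v)+S$ is allowed. It gives the damped isentropic system, with $S_t\ge0$ as the energy inequality. Uniqueness is not addressed in this paper, and the next two theorems refer to the solutions constructed in the proof of Theorem \ref{t1}.
\end{remark}

Replacing the momentum equation by Darcy's law $\alpha u=-p_x$ and rescaling time leads to
\begin{equation}\label{darcy}
V(P,S_0(x))_t+P_{xx}=0,\qquad P|_{t=0}=p_0 .
\end{equation}
A solution of \eqref{darcy} means a measurable function $P$, with values in a fixed small closed ball around $p_*$, such that
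\begin{equation}\label{dweak}
\iint\big(V(P,S_0)\cdot\varphi_t-P\cdot\varphi_{xx}\big)\dd x\dd t+\int V(p_0,S_0)\cdot\varphi(x,0)\dd x=0
\end{equation}
for all $\varphi\in C_c^\infty(\R\times[0,\infty);\R^m)$. The second result is the high-friction limit.

\begin{thm}\label{t2}
Fix data satisfying \eqref{small}, and let $U^\alpha$ be given by Theorem \ref{t1}. Then \eqref{darcy} has a unique solution $P$. As $\alpha\to\infty$,
\[
p^\alpha(x,\alpha t)\to P(x,t)\quad\text{locally uniformly in }\R\times(0,\infty),
\]
and $\alpha u^\alpha(x,\alpha t)\to-P_x(x,t)$ weakly-$*$ in $L^\infty(\R\times(t_0,\infty))$ for every $t_0>0$.
\end{thm}

\begin{remark}
The data need not be well prepared, and $S_0$ may be discontinuous. For high-friction limits in other classes of generalized solutions, see \cite{LT,FGKS}.
\end{remark}

The third result describes the large-time behavior. Let $(p_\pm,S_\pm)$ be the limits of $(p_0,S_0)$ at $\pm\infty$.

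\begin{thm}\label{t3}
Under the assumptions of Theorem \ref{t1}, problem \eqref{darcy} with data equal to $(p_\pm,S_\pm)$ for $\pm x>0$ has a unique solution. It has the form $\Pi(x/\sqrt t)$, where $\Pi$ is Lipschitz and $\Pi(\pm\infty)=p_\pm$. The solution of \eqref{sys} satisfies
\begin{equation}\label{e3}
\lim_{t\to\infty}\ \sup_{x\in\R}\big|p(x,t)-\Pi\big(x\sqrt{\alpha/t}\,\big)\big|=0 .
\end{equation}
If $p_-\ne p_+$, then $\limsup_{t\to\infty}\sqrt t\,\norm{u(t)}_{L^\infty}>0$, so the rate in \eqref{e1} is optimal.
\end{thm}

We now describe the difficulties and the method. A contact discontinuity persists forever and reflects every acoustic wave that crosses it. When $p_-\neq p_+$, the density of these waves is expected to be of order $t^{-1/2}$. The total amount of interaction is then infinite, and Glimm's functional cannot control it. The solution is also not close in $L^2$ to any constant state. Our proof has three ingredients.

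First, we add to the unknowns two exponential time averages: $q$, of the pressure, and $r$, of the velocity. This gives a larger system of local balance laws, in which $p-q$ and $u$ are damped equally and $(S,q,r)$ forms a stationary, linearly degenerate field. This is a variant of Dafermos's redistribution of damping \cite{D95,D06,Dvisc}. It uses no spatial antiderivative, and hence needs no decay of the data. We work in coordinates that make the undamped characteristic directions constant, as is done for smooth solutions in \cite{WTH} and, for general systems, in \cite{QW}.

Second, Glimm's scheme is applied to the extended system on a time interval of length one. The variation of $(p-q,u)$ contracts by the factor $3/4$, up to the variation of $r$. The increment of $S$ is bounded in BV by the cube of these two quantities. The variations of $q$ and $S$, which do not decay, enter only through their smallness.

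Third, $q$ and $r$ are estimated for the exact solution, using the fundamental solution of the damped wave equation. The time averages gain the derivative that Duhamel's formula would lose. Since the sound speeds depend on the non-decaying functions $S$ and $p$, the resulting time integrals are critical. They are controlled by a H\"older-type norm in time with values in BV. One finds that $(p-q,u,r)$ decays like $t^{-1/2}$, and so the increments of $S$ are summable.

Section \ref{s3} introduces the extended system, and Section \ref{s4} studies its waves. The estimates on a unit time interval are proved in Section \ref{s5}, and the decay estimates in Section \ref{s6}. Section \ref{s7} treats the diffusive limit. The theorems are proved in Section \ref{s8} and applied in Section \ref{s9}.

\section{The extended system}\label{s3}

If $U(x,t)$ solves \eqref{sys} with friction $1$, then $U(\alpha x,\alpha t)$ solves it with friction $\alpha$. We take $\alpha=1$ in Sections \ref{s3}--\ref{s6}. After applying one orthogonal matrix to $v$, $u$ and $p$, we may also assume
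\begin{equation}\label{Lam}
\nabla_v^2e(v_*,S_*)=\Lambda:=\operatorname{diag}(c_1^2,\dots,c_m^2),\qquad\nabla_pV(p_*,S_*)=-\Lambda^{-1}.
\end{equation}
Introduce unknowns $q,r\in\R^m$, put $w=p-q$, and consider
\begin{equation}\label{ext}
\begin{cases}
v_t-u_x=0,\\
u_t+w_x=-\frac12u-r,\\
\big(e+q\cdot v+\frac12|u|^2\big)_t+(w\cdot u)_x=\frac12v\cdot w-u\cdot\big(\frac12u+r\big),\\
q_t=\frac12w,\\
r_t=-\frac12r-\frac14u.
\end{cases}
\end{equation}

\begin{lem}\label{equiv}
Let a bounded weak solution of \eqref{ext} belong to $C([0,T];\Lloc)$ and satisfy
\begin{equation}\label{con}
q_x=r-\tfrac12u
\end{equation}
at $t=0$. Then \eqref{con} holds for all $t\in[0,T]$, and $(p,u,S)$ is a weak solution of \eqref{sys}.
\end{lem}

\begin{proof}
In the sense of distributions,
\[
\big(q_x-r+\tfrac12u\big)_t=\tfrac12w_x+\tfrac12r+\tfrac14u-\tfrac12\big(w_x+\tfrac12u+r\big)=0 .
\]
This proves \eqref{con}, and then the second equation of \eqref{ext} becomes $u_t+p_x=-u$. Both $q_x$ and $q_t$ are bounded, so $q$ is Lipschitz. We may therefore multiply $v_t-u_x=0$ by $q$, which gives
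\[
(q\cdot v)_t-(q\cdot u)_x=\tfrac12v\cdot w-u\cdot\big(r-\tfrac12u\big).
\]
Subtracting this from the third equation of \eqref{ext} yields the energy equation in \eqref{sys}.
\end{proof}

Let $\I=\{\pm1,\dots,\pm m\}$ and $c_{-i}=-c_i$. As coordinates in the state space of \eqref{ext} we take
\[
Z=(z,\zeta),\qquad z_i=\frac12\Big(u_{|i|}+\frac{w_{|i|}}{c_i}\Big)\quad(i\in\I),\qquad\zeta=(S,q,r).
\]
The rest state $Z_*$ is given by $z=0$, $\zeta=(S_*,p_*,0)$. System \eqref{ext} reads
\begin{equation}\label{GF}
G(Z)_t+F(Z)_x=DG(Z)B(Z),
\end{equation}
where $G$ is a diffeomorphism near $Z_*$ by \asmp{A1}, and $\dot Z=B(Z)$ is the linear system
\begin{equation}\label{ode}
\dot z_i=-\tfrac12z_i-\tfrac12r_{|i|},\qquad\dot S=0,\qquad\dot q=\tfrac12w,\qquad\dot r_i=-\tfrac12r_i-\tfrac14(z_i+z_{-i}).
\end{equation}
To check this, note that $p=w+q$ and $S$ are constant along \eqref{ode}, hence so are $v$ and $e$.

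\section{Structural analysis}\label{s4}

All states in this section lie in a sufficiently small neighborhood of $Z_*$.

\subsection{The Riemann problem}

Consider $G(Z)_t+F(Z)_x=0$. A stationary jump with $[z]=0$ and arbitrary $[\zeta]$ is a weak solution. We call it a $0$-wave of strength $\sigma_0=[\zeta]\in\R^{2m+1}$, and put $T_0(\sigma_0)Z=Z+(0,\sigma_0)$.

When $q$ and $r$ are constant, the system is equivalent to \eqref{sys} with $\alpha=0$. For $i\in\I$, let $T_i(\sigma_i)Z$ be the state joined to $Z$ on the right by an admissible $i$-wave of that system, with $q,r$ unchanged and $[z_i]=\sigma_i$. This parametrization is legitimate, because at $Z_*$ the $i$th characteristic vector points along the $z_i$-axis. The word \emph{shock} is reserved for discontinuities of genuinely nonlinear families.

By Lax's construction \cite{Lax}, the shock curves and the integral curves are smooth in $(\sigma_i,Z)$ and have second-order contact at $\sigma_i=0$. Hence the maps $T_i$ are of class $C^2$. Moreover,
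\begin{equation}\label{group}
T_i(\sigma_i'')T_i(\sigma_i')=T_i(\sigma_i'+\sigma_i'')\quad\text{if $i=0$ or if neither wave is a shock.}
\end{equation}

For $i\in\I$, let $g_i(\sigma_i,Z)$ be the jump of $S$ from $Z$ to $T_i(\sigma_i)Z$. The entropy is constant along acoustic integral curves. Thus $g_i=0$ unless the wave is a shock, in which case $g_i$ is $\sigma_i^3$ times a smooth function. In particular,
\begin{equation}\label{g}
|g_i|+|\nabla_Zg_i|\ls|\sigma_i|^3,\qquad|\partial_{\sigma_i}g_i|\ls|\sigma_i|^2,\qquad|\partial_{\sigma_i}^2g_i|\ls|\sigma_i| .
\end{equation}
Let $\lambda_i$ be the $i$th characteristic speed. Expansion of the Hugoniot relation $[e]+\frac12(p_l+p_r)\cdot[v]=0$ gives the classical formula $\theta[S]=\frac1{12}|[v]|^2[\lambda_i^2]+O(|[v]|^4)$. Since $[\lambda_i]<0$ at an admissible shock, $S$ increases at a fixed point $x$ when a shock passes.

Compose the maps $T_i$ in the order $i=-m,\dots,0,\dots,m$. By the implicit function theorem, any two states $Z_l,Z_r$ are joined by a unique small wave fan, whose strengths $\sigma=\sigma(Z_l,Z_r)$ are $C^2$ functions. The acoustic strengths $\sigma^\flat=(\sigma_i)_{i\in\I}$ vanish when $[z]=0$. Therefore
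\begin{equation}\label{M}
\sigma^\flat=M(Z_l,Z_r)[z],\qquad M\in C^1,\quad M(Z_*,Z_*)=I .
\end{equation}
If $Z_i$ denotes the left state of the $i$th wave, then
\begin{equation}\label{Gam}
\sigma_0=\big([S]-\Gamma,[q],[r]\big),\qquad\Gamma:=\sum_{i\in\I}g_i(\sigma_i,Z_i).
\end{equation}

\subsection{Wave interactions}

An $i$-wave and a $j$-wave on its right are \emph{approaching} if $i>j$, or if $i=j$ and at least one of them is a shock. Every approaching pair contains an acoustic wave. The first estimate below is Glimm's \cite{Glimm}. The second refines it for the entropy.

\begin{lem}\label{inter}
Let $(\sigma',\Gamma')$, $(\sigma'',\Gamma'')$ and $(\sigma,\Gamma)$ belong to the Riemann problems $(Z_l,Z_c)$, $(Z_c,Z_r)$ and $(Z_l,Z_r)$, respectively. Let $D$ be the sum of $|\sigma_i'||\sigma_j''|$ over approaching pairs, and let $D^\flat$ be the part of this sum with $i,j\in\I$. Put $\rho=|\sigma'^\flat|+|\sigma''^\flat|$. Then
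\begin{equation}\label{int1}
|\sigma-\sigma'-\sigma''|\ls D,\qquad|\Gamma-\Gamma'-\Gamma''|\ls\rho D^\flat+\rho^2D .
\end{equation}
\end{lem}

\begin{proof}
The differences
\[
T_j(\sigma_j'')T_i(\sigma_i')Z-T_i(\sigma_i')T_j(\sigma_j'')Z,\qquad T_i(\sigma_i'')T_i(\sigma_i')Z-T_i(\sigma_i'+\sigma_i'')Z
\]
are $C^2$ and vanish when either strength is zero. Each is therefore bounded by a constant times the product of the two strengths. Sort the waves of $\sigma'$ and $\sigma''$ by family, which exchanges only approaching pairs. Then merge the waves of equal family, using \eqref{group} when it applies. It follows that the fan with strengths $\sigma'+\sigma''$ leads from $Z_l$ to $Z_r+O(D)$. This gives the first estimate.

Let $Z_i,Z_i',Z_i''$ be the left states of the $i$th waves in the three fans. Then
\begin{equation}\label{base}
|Z_i-Z_i'|\ls\sum_{j<i}|\sigma_j''|+D,\qquad|Z_i-Z_i''|\ls\sum_{j\ge i}|\sigma_j'|+D .
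\end{equation}
The first bound follows from the estimate just proved. For the second, delete the waves $\sigma_j'$ with $j\ge i$ from the composition that leads from $Z_l$ to $Z_i''$, and then sort and merge as before.

Fix $i\in\I$. Since $D\ls\rho$, we have $|\sigma_i|\ls\rho$, and \eqref{g} gives
\begin{align*}
|g_i(\sigma_i,Z_i)-g_i(\sigma_i'+\sigma_i'',Z_i)|&\ls\rho^2D,\\
|g_i(\sigma_i'+\sigma_i'',Z_i)-g_i(\sigma_i',Z_i)-g_i(\sigma_i'',Z_i)|&\ls\rho D^\flat .
\end{align*}
In the second line, the left side is $O(\rho|\sigma_i'||\sigma_i''|)$, and it vanishes if neither wave is a shock. Finally, \eqref{g} and \eqref{base} give
\[
|g_i(\sigma_i',Z_i)-g_i(\sigma_i',Z_i')|+|g_i(\sigma_i'',Z_i)-g_i(\sigma_i'',Z_i'')|\ls\rho^2D .
\]
Here the second term vanishes unless $\sigma_i''$ is a shock, and a shock $\sigma_i''$ approaches every $\sigma_j'$ with $j\ge i$. Summing over $i$ completes the proof.
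\end{proof}

\subsection{Effect of the source term}

\begin{lem}\label{source}
Let $Z_l,Z_r$ lie within distance $\eta$ of $Z_*$, and let $0<\tau\le1$. Replace each of the two states $Z$ by $Z+\tau B(Z)$, and mark the new quantities with a tilde. With $\rho=|\sigma^\flat|+|[r]|$, one has
\begin{align}
\tilde\sigma_i&=\big(1-\tfrac\tau2\big)\sigma_i-\tfrac\tau2[r_{|i|}]+O(\tau\eta\rho),&&i\in\I,\label{so1}\\
[\tilde r_i]&=\big(1-\tfrac\tau2\big)[r_i]-\tfrac\tau4(\sigma_i+\sigma_{-i})+O(\tau\eta\rho),&&1\le i\le m,\label{so2}
\end{align}
and
\begin{equation}\label{so3}
|\tilde\Gamma-\Gamma|\ls\tau\rho^3,\qquad|\tilde\sigma-\sigma|\ls\tau\rho .
\end{equation}
\end{lem}

\begin{proof}
Both states move by $O(\tau\eta)$. Hence $M=I+O(\eta)$ and $\tilde M-M=O(\tau\eta)$ in \eqref{M}. Since $B$ is linear, $[\tilde Z]=[Z]+\tau B([Z])$, and \eqref{so1}--\eqref{so2} follow from \eqref{ode}. The intermediate states $Z_i$ also move by $O(\tau\eta)$. Thus \eqref{g} and \eqref{so1} give $|\tilde\Gamma-\Gamma|\ls\rho^2\cdot\tau\rho+\rho^3\tau\eta$. The last estimate follows from \eqref{Gam}, because $[S]$ is unchanged and $[\tilde q]-[q]=\frac\tau2[w]=O(\tau\rho)$.
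\end{proof}

\section{BV estimates on a unit time interval}\label{s5}

For a function $Z(x,t)$, set
\[
a(t)=\sum_{i\in\I}\TV z_i(t),\qquad b(t)=\sum_{i=1}^m\TV r_i(t).
\]
The constraint \eqref{con} is not used in this section.

\begin{prop}\label{local}
There is $\delta_1>0$ with the following property. If $\delta:=\norm{Z(0)-Z_*}\le\delta_1$, then \eqref{ext} has a weak solution $Z\in C([0,1];\Lloc)$ with data $Z(0)$ and with $S_t\ge0$. Writing $\mu=a(0)+b(0)$, one has for $0\le t\le1$
\begin{gather}
\norm{Z(t)-Z_*}\ls\delta,\qquad a(t)+b(t)\ls\mu,\label{l1}\\
a(1)\le\tfrac34a(0)+b(0),\label{l2}\\
\norm{S(t)-S(0)}+\norm{S(t)-S(0)}_{L^1}\ls\mu^3 .\label{l3}
\end{gather}
\end{prop}

\begin{proof}
We use Glimm's scheme with fractional steps \cite{Glimm,DH}. The grid is not staggered, so that $0$-waves never move.

\smallskip
\emph{Step 1. The scheme.} Let $1/\tau$ be an integer and $h=4c_m\tau$. Let $\vartheta_k$ be independent random variables, uniformly distributed in $(0,1)$. On the cell $(jh,(j+1)h)$, the initial value of $Z^h$ is $Z(jh,0)$. Suppose that $Z^h(k\tau)$ is constant on cells. Solve the homogeneous Riemann problems at the nodes $jh$ for a time $\tau$. All speeds are less than $2c_m$ in modulus, so the fans do not meet. This defines $Z^h$ for $k\tau\le t<(k+1)\tau$. The value $Z^h((k+1)\tau)$ is obtained in two half-steps:
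\begin{itemize}
\item[(a)] on each cell, replace the solution by its value at $(j+\vartheta_k)h$;
\item[(b)] replace this value $Z$ by $Z+\tau B(Z)$.
\end{itemize}
In (a), each fan is cut into two parts along a ray of nonzero speed. Only a rarefaction wave can be split, and the strengths of its pieces add up. The new Riemann problem at $jh$ arises from two adjacent parts, as in Lemma \ref{inter}. The only $0$-wave in these two parts is the old $0$-wave at $jh$. Let $D_k$ and $D_k^\flat$ be the sums over all nodes of the corresponding quantities $D$ and $D^\flat$.

\smallskip
\emph{Step 2. Bounds on the wave strengths.} For a function that is constant on cells, let $\sigma_{i,j}$ be the strengths at $jh$, and put
\[
A=\sum_j\sum_{i\in\I}|\sigma_{i,j}|,\qquad R=\sum_j\sum_{i=1}^m|[r_i]_j|,\qquad W=A+\sum_j|\sigma_{0,j}| .
\]
Let $Q$ be the sum of $|\sigma_{i,j}||\sigma_{i',j'}|$ over all approaching pairs with $j<j'$. Let $Q^\flat$ be the part in which both waves are acoustic. Then $R\ls W$, $Q\ls AW$ and $Q^\flat\le A^2$. By \eqref{M} and \eqref{Gam}, initially
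\[
A\le(1+C\delta)a(0),\qquad R\le b(0),\qquad W\ls\delta .
\]

The contribution of a pair of waves to $Q$ is subadditive in each strength. It is also Lipschitz in each strength, with constant equal to the size of the other. Hence Lemma \ref{inter} shows that in half-step (a)
\begin{equation}\label{stepa}
\begin{gathered}
\Delta A\le CD_k,\qquad\Delta W\le CD_k,\qquad\Delta R=0,\\
\Delta Q\le-D_k+CWD_k,\qquad\Delta Q^\flat\le-D_k^\flat+CAD_k .
\end{gathered}
\end{equation}
Here $\Delta R=0$ because $r$ is constant across acoustic waves. In half-step (b), Lemma \ref{source} gives
\begin{equation}\label{stepb}
\Delta W\le C\tau(A+R),\qquad\Delta Q\le C\tau(A+R)W,\qquad\Delta Q^\flat\le C\tau(A+R)^2 .
\end{equation}
With $\eta=\sup|Z^h-Z_*|$, it also gives, componentwise,
\begin{equation}\label{stepc}
\binom{\tilde A}{\tilde R}\le(I+\tau\mathcal M)\binom AR+C\tau\eta(A+R)\binom11,\qquad
\mathcal M=\begin{pmatrix}-\frac12&1\\[2pt]\frac14&-\frac12\end{pmatrix}.
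\end{equation}

We claim that there is a constant $C_*\ge1$ such that, if $\delta_1$ is small,
\begin{equation}\label{ind}
A+R\le C_*\mu,\qquad W+\eta\le C_*\delta
\end{equation}
after every half-step up to time $1$. Suppose that this holds before a given half-step and at all earlier stages. Take $C_*^2\delta_1$ small; the implicit constants below are then independent of $C_*$. Summing the inequalities for $Q$, and then those for $Q^\flat$, through the given half-step, we obtain
\begin{equation}\label{sumD}
\sum_kD_k\ls C_*^2\delta\mu,\qquad\sum_kD_k^\flat\ls C_*^2\mu^2 .
\end{equation}
The matrix $I+\tau\mathcal M$ has nonnegative entries, and its powers of order at most $1/\tau$ are uniformly bounded. If $k$ half-steps of type (b) have been made, it follows from \eqref{stepa}, \eqref{stepc} and \eqref{sumD} that
\begin{equation}\label{AR}
\binom AR\le(I+\tau\mathcal M)^k\binom{a(0)}{b(0)}+CC_*^2\delta\mu\binom11 .
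\end{equation}
Thus $A+R\ls\mu$. Since $\mu\ls\delta$, the inequalities for $W$ now give $W\ls\delta$. The value of $Z^h$ at $x=-\infty$ changes only in (b), and stays within $C\delta$ of $Z_*$. Hence $\eta\ls\delta$ as well. Choosing first $C_*$ large and then $\delta_1$ small proves \eqref{ind}.

\smallskip
\emph{Step 3. The entropy.} Let $\gamma_j=[S]_j-\Gamma_j$ be the first component of the $0$-wave at $jh$. By Step 1, in (a) it changes by $\Gamma'+\Gamma''-\Gamma$. In (b) it changes by $\Gamma-\tilde\Gamma$. Therefore \eqref{int1}, \eqref{so3} and \eqref{sumD} give
\[
\sum_j|\gamma_j(k\tau)-\gamma_j(0)|\ls\mu\sum_lD_l^\flat+\mu^2\sum_lD_l+k\tau\mu^3\ls\mu^3 .
\]
Also $\sum_j|\Gamma_j|\ls A^3\ls\mu^3$ at every stage. Consequently,
\begin{equation}\label{Sh1}
\TV\big(S^h(k\tau)-S^h(0)\big)\ls\mu^3 .
\end{equation}
The value of $S^h$ on a cell changes only when a shock reaches the sampling point, and then it increases. In one step, the sum of these changes over all cells is $O(A^3)$. Hence $S^h(k\tau)$ is nondecreasing in $k$, and
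\begin{equation}\label{Sh2}
\norm{S^h(k\tau)-S^h(0)}_{L^1}\ls kh\mu^3\ls\mu^3 .
\end{equation}

\smallskip
\emph{Step 4. Convergence.} The bounds above hold for every sampling sequence. Insert $Z^h$ into the weak form of \eqref{GF}, with a test function $\varphi\in C_c^1(\R\times(0,1))$. Since
\[
G(Z+\tau B(Z))-G(Z)=\tau DG(Z)B(Z)+O(\tau^2),
\]
the half-steps (b) reproduce the source term with total error $O(h)$. The remaining error is $\sum_kJ_k$, where $J_k$ is the integral of $\varphi$ against the change of $G(Z^h)$ in the $k$th half-step (a). Freezing $\varphi$ on each cell changes $J_k$ by $O(h^2)$. The frozen terms are martingale differences of size $O(h)$. Thus $\mathbb E|\sum_kJ_k|^2=O(h)$. We can therefore choose $h\to0$ and sampling sequences for which the error tends to zero on a countable dense set of test functions.

On each bounded interval, the $L^1$ distance between $Z^h(t)$ and $Z^h(t')$ is $O(|t-t'|+h)$. By Helly's theorem, a subsequence converges in $\Lloc$, uniformly in $t$, to a weak solution $Z\in C([0,1];\Lloc)$ with the given data and with $S_t\ge0$.

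Lower semicontinuity and \eqref{ind} give \eqref{l1}. In the same way \eqref{Sh1}--\eqref{Sh2} give \eqref{l3}, because an integrable function is bounded by its variation. Finally, $\mathcal M^2=-\mathcal M$, so $\exp\mathcal M=I+(1-\ee^{-1})\mathcal M$. By \eqref{M} and \eqref{AR},
\[
a(1)\le\frac{1+\ee^{-1}}2\,a(0)+(1-\ee^{-1})\,b(0)+C\delta\mu .
\]
This implies \eqref{l2} when $\delta_1$ is small.
\end{proof}

\section{Decay estimates}\label{s6}

For $s,t\ge0$, define
\[
\omega(s,t)=\frac{\jb s^{3/4}}{\jb t^{3/4}}+\frac{\jb s^{1/4}}{\jb t^{1/2}},\qquad
\tn f_T=\sup_{0\le t\le T}\norm{f(t)}+\sup_{0\le s\le t\le T}\frac{\norm{f(t)-f(t-s)}}{\omega(s,t)} .
\]
Since $\omega(0,t)>0$, this norm does not require continuity in time with values in BV, which moving shocks would destroy.

Let $0\le s\le t$. Then $\max\{\jb s/\jb t,\jb t^{-1/2}\}\le\omega(s,t)\le2$. Considering the cases $\jb s\ge\jb t/2$ and $\jb{t-s}\ge\jb t/2$, one finds
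\begin{equation}\label{om1}
\min\Big\{1,\frac{\jb s}{\jb{t-s}}\Big\}+\jb{t-s}^{-1/2}\ls\omega(s,t).
\end{equation}
In particular,
\begin{equation}\label{om2}
\tn f_T\ls\sup_{t\le T}\jb t^{1/2}\norm{f(t)} .
\end{equation}
Direct integration gives
\begin{equation}\label{om3}
\int_0^\infty\min\Big\{\frac1{\jb\xi},\frac{\jb s}{\jb\xi^2}\Big\}\,\omega(\xi,t)\dd\xi\ls\omega(s,t),\qquad
\int_0^t\frac{\omega(\xi,t)}{\jb\xi^{3/2}}\dd\xi\ls\jb t^{-1/2}.
\end{equation}

\subsection{Linear estimates}

Write $|K|_1$ for the total mass of a finite, matrix-valued measure on $\R$, so that $\norm{K*f}\le|K|_1\norm f$. For $\nu\ge0$, let $\K_\nu$ be the class of weakly measurable families $K(t)$ of such measures with
\[
|K(t)|_1\ls\jb t^{-\nu},\qquad|K(t+s)-K(t)|_1\ls\jb s\jb t^{-\nu-1}\qquad(s,t\ge0).
\]
Clearly $\K_\nu\subset\K_0$. With time integrals understood weakly, put
\[
(K\star f)(t)=\int_0^tK(\xi)*f(t-\xi)\dd\xi,\qquad(\J f)(t)=\frac12\int_0^t\ee^{-\xi/2}f(t-\xi)\dd\xi .
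\]
Then $\partial_t\J=\frac12(I-\J)$. The inequality $\jb t\le\jb\xi\jb{t-\xi}$ shows that $\J$ maps $\K_\nu$ into itself. It also shows that, for $K\in\K_\nu$,
\begin{equation}\label{gain}
|(I-\J)K(t)|_1\le\ee^{-t/2}|K(t)|_1+\frac12\int_0^t\ee^{-\xi/2}|K(t)-K(t-\xi)|_1\dd\xi\ls\jb t^{-\nu-1}.
\end{equation}

Let $E$ be the forward fundamental solution of the diagonal operator $\partial_t^2+\partial_t-\Lambda\partial_x^2$. By Lemma \ref{kernel} in the appendix, $E\in\K_0$, $E_x\in\K_{1/2}$ and $E_t\in\K_1$. Define
\[
H=\J(E_t+E)=\tfrac12(E+\J E),\qquad L=\J E_x .
\]
Then $H(0)=L(0)=0$, $H_t=\frac12(E_t+\J E_t)$ and $L_t=\frac12(I-\J)E_x$. Hence, using \eqref{gain},
\begin{equation}\label{HL}
H\in\K_0,\qquad H_t\in\K_1,\qquad L\in\K_{1/2},\qquad|L_t(t)|_1\ls\jb t^{-3/2}.
\end{equation}
The next proof adapts the classical argument for maximal H\"older regularity; see \cite[Chapter 4]{Lun}.

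\begin{lem}\label{linear}
Let $f_0\in BV$ and $f\in C([0,T];\Lloc)$. Uniformly in $T$, the following estimates hold.

$(i)$ $\tn{K(\cdot)*f_0}_T\ls\norm{f_0}$ for $K\in\K_0$.

$(ii)$ $\norm{(L_t\star f)(t)}\ls\jb t^{-1/2}\tn f_T$ for $t\le T$.

$(iii)$ $\tn{H_t\star f}_T\ls\tn f_T$.
\end{lem}

\begin{proof}
Assertion $(i)$ follows from \eqref{om1}. For the others, assume $\tn f_T=1$. We have
\[
(L_t\star f)(t)=L(t)*f(t)+\int_0^tL_t(\xi)*\big(f(t-\xi)-f(t)\big)\dd\xi ,
\]
and $(ii)$ follows from \eqref{HL} and \eqref{om3}.

Put $\Phi=H_t\star f$. The same identity, with $H$ in place of $L$, gives $\norm{\Phi(t)}\ls1+\omega(t,t)\ls1$. It remains to bound $\Phi(t)-\Phi(t')$, where $t'=t-s$. If $\jb s\ge\jb t/2$, then $\omega(s,t)\ge1/2$ and we are done. Otherwise $\jb{t'}\ge\jb t/2$, and we write
\begin{align*}
\Phi(t)-\Phi(t')={}&H(s)*\big(f(t)-f(t')\big)+\big(H(t)-H(t')\big)*f(t')\\
&+\int_0^sH_t(\xi)*\big(f(t-\xi)-f(t)\big)\dd\xi\\
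&+\int_0^{t'}\big(H_t(\xi+s)-H_t(\xi)\big)*\big(f(t'-\xi)-f(t')\big)\dd\xi .
\end{align*}
The first two terms have norm $\ls\omega(s,t)+\jb s/\jb t\ls\omega(s,t)$. In both integrals, the kernel has mass $\ls\min\{\jb\xi^{-1},\jb s\jb\xi^{-2}\}$, and the increment of $f$ has norm $\ls\omega(\xi,t)$. Now \eqref{om3} proves $(iii)$.
\end{proof}

\subsection{Nonlinear decay estimates}

Given data satisfying \eqref{small}, complete them by
\begin{equation}\label{data}
q_0(x)=\int_0^1p_0(x+\xi)\dd\xi,\qquad r_0(x)=p_0(x+1)-p_0(x)+\tfrac12u_0(x).
\end{equation}
Then \eqref{con} holds at $t=0$. For a solution of \eqref{ext} with these data, set
\[
X(T)=\tn{q-p_*}_T+\sup_{t\le T}\jb t^{1/2}\norm{(w,u,r)(t)} .
\]
Note that $X(0)\ls\eps$. Since $p=q+w$, \eqref{om2} gives
\begin{equation}\label{pX}
\tn{p-p_*}_T\ls X(T).
\end{equation}

\begin{prop}\label{apriori}
Let $N\ge1$ be an integer. Suppose that $Z$ is obtained on $[0,N]$ from these data by $N$ successive applications of Proposition \ref{local}. Put $\eta=\sup_{t\le N}\norm{Z(t)-Z_*}$. Then, uniformly in $N$,
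\begin{equation}\label{ap}
\tn{S-S_0}_N\ls X(N-1)^3,\qquad X(N)\ls\eps+\eta X(N)+X(N-1)^3 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The entropy.} For integers $0\le k\le N-1$ and $k\le t\le k+1$, \eqref{l3} gives
\begin{equation}\label{Sinc}
\norm{S(t)-S(k)}+\norm{S(t)-S(k)}_{L^1}\ls X(N-1)^3\jb k^{-3/2}.
\end{equation}
By summation,
\[
\norm{S(t)-S(t-s)}\ls X(N-1)^3\min\{1,\jb s\jb{t-s}^{-3/2}\}.
\]
Together with \eqref{om1}, this proves the first estimate in \eqref{ap}.

\smallskip
\emph{Step 2. The nonlinear term.} Let $\Psi(p,S)=p+\Lambda V(p,S)$ and
\[
n=\Psi(p,S)-\Psi(p_*,S_0).
\]
By \eqref{Lam}, $\nabla_p\Psi(p_*,S_*)=0$. Let $(p^1,S^1)$ and $(p^2,S^2)$ lie within $C\eta$ of $(p_*,S_*)$ in the norm $\norm\cdot$. The integral form of the mean value theorem and the product inequality give
\[
\norm{\Psi(p^1,S^1)-\Psi(p^2,S^2)}\ls\eta\norm{p^1-p^2}+\norm{S^1-S^2}.
\]
Apply this to $n(t)$ and to $n(t)-n(t-s)$. By \eqref{pX} and Step 1,
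\begin{equation}\label{n}
\tn n_N\ls\eta X(N)+X(N-1)^3 .
\end{equation}

\smallskip
\emph{Step 3. The averages $q$ and $r$.} Observe that $p-p_*-n=-\Lambda(v-V(p_*,S_0))$. The initial value $y_0$ of this function satisfies $\norm{y_0}\ls\eps$. Extend $p-p_*$, $u$ and $n$ by zero to $t<0$. By Lemma \ref{equiv}, in the sense of distributions on $\R\times(-\infty,N)$,
\begin{align*}
\partial_t(p-p_*)+\Lambda\partial_xu&=\partial_tn+y_0\otimes\delta_{t=0},\\
(\partial_t+1)u+\partial_x(p-p_*)&=u_0\otimes\delta_{t=0}.
\end{align*}
Eliminate one unknown and convolve with $E$. This is legitimate because $E$ is supported in the cone $|x|\le c_mt$. We obtain
\begin{align*}
p-p_*&=(E_t+E)(t)*y_0-\Lambda E_x(t)*u_0+\partial_t\big((E_t+E)\star n\big),\\
u&=E_t(t)*u_0-E_x(t)*y_0-\partial_t(E_x\star n).
\end{align*}
The last two equations of \eqref{ext} say that
\[
q-p_*=\ee^{-t/2}(q_0-p_*)+\J(p-p_*),\qquad r=\ee^{-t/2}r_0-\tfrac12\J u .
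\]
Since $\J$ is a convolution in time, it follows that
\begin{align*}
q-p_*&=\ee^{-t/2}(q_0-p_*)+H(t)*y_0-\Lambda L(t)*u_0+H_t\star n,\\
r&=\ee^{-t/2}r_0-\tfrac12(\J E_t)(t)*u_0+\tfrac12L(t)*y_0+\tfrac12L_t\star n .
\end{align*}
Both sides are weakly continuous in time, so these identities hold for every $t\in[0,N]$. Lemma \ref{linear} and the kernel bounds yield
\begin{equation}\label{qr}
\tn{q-p_*}_N+\sup_{t\le N}\jb t^{1/2}\norm{r(t)}\ls Y:=\eps+\tn n_N .
\end{equation}

\smallskip
\emph{Step 4. The acoustic variables.} By \eqref{l2} and \eqref{qr},
\[
a(k+1)\le\tfrac34a(k)+CY\jb k^{-1/2}\qquad(0\le k\le N-1).
\]
As $a(0)\ls\eps$, iteration gives $a(k)\ls Y\jb k^{-1/2}$. By \eqref{l1}, we then have $a(t)\ls Y\jb t^{-1/2}$ for all $t\le N$.

To bound the supremum norms, integrate \eqref{GF} over $[0,t]$ against $\varphi(x+\xi)$ and let $\xi\to\infty$. Dominated convergence shows that $Z(-\infty,t)$ solves \eqref{ode}. By \eqref{data}, $w=0$ and $r=u/2$ at $x=-\infty$, $t=0$. Hence $w(-\infty,t)=0$ and $u(-\infty,t)=\ee^{-t}u_0(-\infty)$. Consequently,
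\[
\norm{(w,u)(t)}\ls a(t)+\eps\ee^{-t}\ls Y\jb t^{-1/2}.
\]
Together with \eqref{qr} and \eqref{n}, this proves the second estimate in \eqref{ap}.
\end{proof}

\section{The diffusive limit}\label{s7}

We first prove uniqueness for \eqref{darcy}. The argument is the usual integration in time for filtration equations, which goes back to \cite{OKC}.

\begin{lem}\label{uniq}
Problem \eqref{darcy} has at most one solution.
\end{lem}

\begin{proof}
Let $P^1,P^2$ be two solutions, and put $f=\int_0^t(P^1-P^2)\dd s$. By \eqref{dweak},
\[
f_{xx}=V(P^2,S_0)-V(P^1,S_0).
\]
By \eqref{Lam}, it follows that $f_{xx}\cdot f_t\ge\kappa|f_t|^2$ for some $\kappa>0$. On bounded time intervals, $f$, $f_t$ and $f_{xx}$ are bounded, and hence so is $f_x$. After mollifying in $x$ and passing to the limit, we find
\[
\frac12\int\ee^{-|x|}|f_x(t)|^2\dd x
=\int_0^t\!\!\int\ee^{-|x|}\big(\operatorname{sgn}(x)f_x-f_{xx}\big)\cdot f_t\dd x\dd s
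\le\frac1{4\kappa}\int_0^t\!\!\int\ee^{-|x|}|f_x|^2\dd x\dd s .
\]
Gronwall's lemma gives $f_x=0$. Therefore $f_{xx}=0$, and $P^1-P^2=f_t=0$.
\end{proof}

Compactness will come from the following estimate, for $x,x'\in\R$ and $0\le s\le t$:
\begin{equation}\label{mod}
|p(x,t)-p(x',t-s)|\ls\frac{1+\alpha|x-x'|}{(1+\alpha t)^{1/2}}+\Big(\frac{1+\alpha s}{1+\alpha t}\Big)^{1/4}.
\end{equation}

\begin{lem}\label{comp}
Let $U^k$ be entropy solutions with friction $\alpha_k\to\infty$, satisfying \eqref{small}--\eqref{e2} and \eqref{mod} with uniform constants. Suppose that $(p_0^k,S_0^k)\to(\bar p_0,\bar S_0)$ in $\Lloc$. Then $p^k(x,\alpha_kt)$ converges locally uniformly in $\R\times(0,\infty)$ to a solution $P$ of \eqref{darcy} with data $(\bar p_0,\bar S_0)$. Moreover, $\alpha_ku^k(x,\alpha_kt)\to-P_x$ weakly-$*$ in $L^\infty(\R\times(t_0,\infty))$ for each $t_0>0$.
\end{lem}

\begin{proof}
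Write $(P^k,\hat u^k,\hat v^k)(x,t)=(p^k,\alpha_ku^k,v^k)(x,\alpha_kt)$. By \eqref{mod},
\[
|P^k(x,t)-P^k(x',t-s)|\ls\frac{\alpha_k^{-1}+|x-x'|}{t^{1/2}}+\Big(\frac{\alpha_k^{-2}+s}t\Big)^{1/4}.
\]
Thus the $P^k$ are equicontinuous on compact subsets of $\R\times(0,\infty)$, up to errors that tend to zero. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging locally uniformly to some $P$.

By \eqref{e2}, $\sup_t\norm{S^k(t)-S^k_0}_{L^1}\to0$. Hence $\hat v^k\to V(P,\bar S_0)$ in $\Lloc(\R\times[0,\infty))$ along this subsequence. The first two equations of \eqref{sys} become
\[
\hat v^k_t=\hat u^k_x,\qquad\hat u^k=-P^k_x-\alpha_k^{-2}\hat u^k_t .
\]
Here $\alpha_k^{-2}\hat u^k\to0$ uniformly, including at $t=0$. Passing to the limit in the weak forms gives \eqref{dweak}, and shows that $\hat u^k\to-P_x$ in distributions. The bound $|\hat u^k|\ls t^{-1/2}$, which follows from \eqref{e1}, turns this into weak-$*$ convergence. By Lemma \ref{uniq}, the whole sequence converges.
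\end{proof}

\section{Proof of the theorems}\label{s8}

\begin{proof}[Proof of Theorem \ref{t1}]
By the scaling in Section \ref{s3}, it is enough to treat $\alpha=1$. Complete the data by \eqref{data}. Let $C_0\ge1$ dominate the constants in \eqref{ap} and in the bound $X(0)\ls\eps$. We show by induction that Proposition \ref{local} can be applied $N$ times, and that $X(N)\le4C_0\eps$. This is true for $N=0$.

Suppose that it is true for $N-1$. By the definition of $X$ and, if $N\ge2$, the first estimate in \eqref{ap},
\[
\norm{Z(N-1)-Z_*}\ls C_0\eps+\norm{S_0-S_*}+(C_0\eps)^3 .
\]
If $\delta_0$ is small, independently of $N$, Proposition \ref{local} therefore extends the solution to $[0,N]$. The same bound holds at all earlier integer times, so \eqref{l1} gives $\eta\ls C_0\delta_0+(C_0\delta_0)^3$. Decrease $\delta_0$ so that $C_0\eta\le\frac12$ and $(4C_0\eps)^3\le\eps$. The quantity $X(N)$ is finite, because $\omega(s,t)\ge\jb N^{-1/2}$ for $t\le N$. Now \eqref{ap} gives
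\[
X(N)\le2C_0\eps+\tfrac12X(N),
\]
which completes the induction.

We obtain a global solution of \eqref{ext} with $S_t\ge0$ and $\sup_TX(T)\ls\eps$. By Lemma \ref{equiv}, it yields an entropy solution of \eqref{sys}. The estimates \eqref{e1} follow from \eqref{pX} and the definition of $X$. Summing \eqref{Sinc} gives the existence of $S_\infty$ and the estimate \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $\alpha=1$, the relations $p=q+w$ and $q_x=r-u/2$ give
\[
|p(x,t)-p(x',t)|\ls\eps(1+|x-x'|)\jb t^{-1/2}.
\]
By \eqref{pX}, we also have
\[
|p(x',t)-p(x',t-s)|\ls\eps\,\omega(s,t)\le2\eps\big(\jb s/\jb t\big)^{1/4}.
\]
After scaling, this proves \eqref{mod} for every $\alpha$. The theorem now follows from Lemmas \ref{uniq} and \ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may take $\alpha=1$. For $x_k\in\R$ and $\alpha_k\to\infty$, the functions
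\[
U^k(x,t)=U(x_k+\alpha_kx,\alpha_kt)
\]
are entropy solutions with friction $\alpha_k$. They satisfy \eqref{small}--\eqref{e2} and \eqref{mod} uniformly in $k$.

First take $x_k=0$. The data converge to $(p_\pm,S_\pm)$ on $\pm x>0$, so Lemma \ref{comp} produces a solution $P$ of \eqref{darcy} with these data. By uniqueness and parabolic scaling, $P=\Pi(x/\sqrt t)$. By \eqref{e1}, $\Pi$ is Lipschitz and has bounded variation. The initial condition in \eqref{dweak} then forces $\Pi(\pm\infty)=p_\pm$. If $\sqrt t\,\norm{u(t)}_{L^\infty}\to0$, then $\alpha_ku(\alpha_kx,\alpha_k^2t)\to0$ for $t>0$. In that case $P_x=0$, and so $p_-=p_+$. This proves the last assertion of the theorem.

To prove \eqref{e3}, take arbitrary $x_k\in\R$ and $t_k\to\infty$, and put $\alpha_k=\sqrt{t_k}$. Along a subsequence, $x_k/\alpha_k\to\xi\in[-\infty,\infty]$. If $\xi$ is finite, the data $(p_0^k,S_0^k)$ converge to the same two states, with the jump at $x=-\xi$. If $\xi=\pm\infty$, they converge to the constant $(p_\pm,S_\pm)$. In each case, Lemma \ref{comp} at the point $(0,1)$ and Lemma \ref{uniq} give $p(x_k,t_k)\to\Pi(\xi)$. Since also $\Pi(x_k/\sqrt{t_k})\to\Pi(\xi)$, the limit \eqref{e3} follows.
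\end{proof}

\section{Applications to gas dynamics and magnetohydrodynamics}\label{s9}

For gas dynamics, $m=1$. The assumptions \asmp{A1}--\asmp{A2} hold if $\theta>0$, $p_v<0$ and $p_{vv}\ne0$ at the rest state. In particular, Theorems \ref{t1}--\ref{t3} apply near every constant rest state with $v_*>0$ of a polytropic gas,
\[
e=\frac{v^{1-\gamma}\ee^{S}}{\gamma-1},\qquad\gamma>1 .
\]

Next consider planar ideal magnetohydrodynamics with friction. Let $\nu>0$ be the specific volume and $u\in\R^3$ the velocity. Let $\beta\ne0$ be the constant longitudinal magnetic field, and $\mathbf b\in\R^2$ the transverse field. Suppose that the gas has internal energy $e^g(\nu,S)$ and pressure $p^g=-e^g_\nu$, with $e^g_S>0$, $p^g_\nu<0$ and $p^g_{\nu\nu}>0$. The Lagrangian equations take the form \eqref{sys} with $m=3$ and
\[
v=\Big(\nu,\frac{\nu\mathbf b}\beta\Big),\qquad e=e^g+\frac12\nu|\mathbf b|^2,\qquad p=\Big(p^g+\frac12|\mathbf b|^2,\,-\beta\mathbf b\Big).
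\]
For $y=(y_1,y')\in\R\times\R^2$, one computes
\[
\nabla_v^2e(y,y)=-p^g_\nu y_1^2+\frac{|\beta y'-y_1\mathbf b|^2}\nu,\qquad
\nabla_v^3e(y,y,y)=-y_1\Big(p^g_{\nu\nu}y_1^2+\frac{3|\beta y'-y_1\mathbf b|^2}{\nu^2}\Big).
\]
Thus the Hessian is positive definite.

Assume that $\mathbf b\ne0$ at the rest state. One eigenvalue of the Hessian is $\beta^2/\nu$, with eigenvector $(0,\mathbf b^\perp)$. It is constant in that direction, so the two Alfv\'en families are linearly degenerate. On the orthogonal plane, the Hessian is a symmetric $2\times2$ matrix with one diagonal entry equal to $\beta^2/\nu$ and a nonzero off-diagonal entry. Its eigenvalues lie strictly on opposite sides of $\beta^2/\nu$, and its eigenvectors have $y_1\ne0$. The derivative of a simple eigenvalue along its unit eigenvector $y$ equals $\nabla_v^3e(y,y,y)$, which is therefore nonzero. Hence the slow and fast families are genuinely nonlinear. This verifies \asmp{A1}--\asmp{A2}, and Theorems \ref{t1}--\ref{t3} apply to this $7\times7$ system.

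\appendix

\section{The damped wave kernel}

\begin{lem}\label{kernel}
The forward fundamental solution $E$ of $\partial_t^2+\partial_t-\Lambda\partial_x^2$ satisfies $E\in\K_0$, $E_x\in\K_{1/2}$ and $E_t\in\K_1$.
\end{lem}

\begin{proof}
By rescaling $x$ in each diagonal entry, we may assume $m=1$ and $\Lambda=1$. The classical formula for the telegraph equation is
\[
E(x,t)=\tfrac12\ee^{-t/2}I_0(\varpi)\mathbf 1_{|x|<t},\qquad\varpi=\tfrac12\sqrt{t^2-x^2},
\]
where
\[
I_0(\varpi)=\sum_{k\ge0}\frac{(\varpi^2/4)^k}{(k!)^2}=\frac1\pi\int_0^\pi\ee^{\varpi\cos\phi}\dd\phi .
\]
Choose a smooth cutoff $\chi=\chi_1(x/t)\chi_2(t)$, supported in $\{t\ge1,\ |x|\le t/2\}$ and equal to $1$ on $\{t\ge2,\ |x|\le t/3\}$.

The function $I_0$ and its derivative with respect to $\varpi^2$ are bounded by $\ee^\varpi$. For $t/3\le|x|<t$, we have $\varpi\le\sqrt2\,t/3$, and $\sqrt2/3<1/2$. The jumps of $E$ at $x=\pm t$ have size $\frac12\ee^{-t/2}$. Hence $(1-\chi)E$ and its first derivatives are measures in $x$ of mass $O(\ee^{-ct})$, for some $c>0$. They belong to every class $\K_\nu$.

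On the support of $\chi$, write $E=\frac12\ee^{-\psi}f(\varpi)$, where
\[
\psi=\frac t2-\varpi=\frac{x^2}{2t+4\varpi}\ge\frac{x^2}{4t},\qquad f(\varpi)=\ee^{-\varpi}I_0(\varpi).
\]
The integral formula gives $|f^{(k)}(\varpi)|\le C_k\varpi^{-k-1/2}$. In this region $\varpi$ is smooth, homogeneous of degree one and comparable to $t$. Thus, for $j\le2$,
\[
|\partial_t^j\psi|\ls x^2t^{-1-j},\qquad|\partial_t^j\partial_x\psi|\ls|x|t^{-1-j}.
\]
It follows that
\[
|\partial_t^j\partial_x^k(\chi E)|\ls\jb t^{-\frac12-j-\frac k2}\ee^{-x^2/(8t)}\qquad(j\le2,\ k\le1).
\]
Integrating in $x$ gives $|\partial_t^j\partial_x^k(\chi E)(t)|_1\ls\jb t^{-j-k/2}$. The bounds on time increments follow by one further integration in $t$.
\end{proof}

\end{document}
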